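\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\MCG}{MCG}
\newcommand{\SN}{\mathrm{SN}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}

\title{String-nets and $r$-spin structures\\ via winding numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By a theorem of Runkel, the string-net space of a closed surface for
$\Zb_r$-graded vector spaces, with pivotal structure given by a primitive
$r$'th root of unity, is the permutation representation of the mapping class
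group on $r$-spin structures.

Here a short proof is given which starts from the definitions. An $r$-spin
structure assigns winding numbers to the edges of a graph, and thereby defines
a linear form on the string-net space. These forms are permuted by the mapping
class group. That they are a basis of the dual space comes down to the
invertibility of the character table of $\Zb_r^{2g}$.
\end{abstract}

\tableofcontents

\section{Introduction}

The string-net space $\SN(\Sigma,\Cc)$ of an oriented surface $\Sigma$ is
spanned by graphs on $\Sigma$ coloured by a pivotal fusion category $\Cc$,
subject to the relations of $\Cc$ inside discs \cite{LW,Ki}. The case where
$\Cc$ is not spherical was studied by Runkel \cite{Ru}, who found a connection
to $r$-spin structures.

\medskip

Namely, let $\Cc_r$ be the category of $\Zb_r$-graded vector spaces, with the
pivotal structure in which the simple object of grade $u$ has right dimension
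$\zeta^u$, for $\zeta$ a primitive $r$'th root of unity. Let $\Sigma_g$ be a
closed surface of genus $g$, and write $\R^r(\Sigma_g)$ for its set of $r$-spin
structures up to isomorphism. Both graphs and $r$-spin structures can be pushed
forward along elements of the mapping class group $\MCG(\Sigma_g)$. The aim of
this paper is an elementary proof of the following result
\cite[Thm.\,1.4\,\&\,6.1]{Ru} (Theorem~\ref{thm:main} below).

\begin{theorem}\label{thm:intro}
For all $g \ge 0$ and $r \ge 1$ there is an isomorphism of
$\MCG(\Sigma_g)$-representations
\begin{equation}
  \SN(\Sigma_g,\Cc_r) ~\cong~ \mathrm{span}_{\Cb}\, \R^r(\Sigma_g) \ .
\end{equation}
\end{theorem}

The proof has three steps.
\begin{enumerate}
\item An $r$-spin structure $\xi$ defines a linear form $w_\xi$ on the
string-net space. One contracts a graph as a network of tensors, with a factor
$\zeta^{-un}$ for an edge of grade $u$ and winding number $n$. In a disc this
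is just the graphical calculus of $\Cc_r$, so all local relations hold at once
(Proposition~\ref{prop:forms}).

\item On the once-punctured surface the $w_\xi$ are a basis of the dual space,
because their values on a spanning set form a character table
(Proposition~\ref{prop:punctured}).

\item Each of these forms is an eigenvector for the operation of adding a loop
around the puncture. The eigenvalue is that of a contractible loop iff $\xi$
extends over the puncture. This singles out a basis for the closed surface.
\end{enumerate}

For comparison, the proof in \cite{Ru} first describes the string-net space of
the punctured surface by coends, realises that of the closed surface as the
image of an idempotent, and evaluates this idempotent for $\Cc_r$. It then
builds a map from $r$-spin structures to string-nets out of a Frobenius algebra
and a combinatorial model of $r$-spin surfaces by marked cell decompositions.
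That map has to be invariant under the moves between such decompositions; this
is \cite[Lem.\,6.4]{Ru}, whose proof is deferred there. Our map goes in the
opposite direction and is equivariant by construction. It needs no coends,
idempotent, Frobenius algebra or moves, and we take only definitions from
\cite{Ru}. The dimension of $\SN(\Sigma_g,\Cc_r)$, which is an input to the
original proof, is obtained as a consequence (Corollary~\ref{cor:dim}).

\medskip

Several of the ideas used here have their origin in earlier work:

The closest precedent is due to Barrett \cite[Thm.\,3]{Bar}. He identifies a
quotient of the Kauffman bracket skein space of a 3-manifold, at a primitive
cube root of unity, with the functions on its spin structures. He does so by
lifting links to the frame bundle and applying a Fourier transform. Steps 1 and
2 are an analogue of this for graphs on surfaces and arbitrary $r$.

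The description of ($r$-)spin structures on surfaces by cohomology classes on
the bundle of tangent directions, and their evaluation on tangent lifts of
curves, are classical \cite{Jo,Si,HJ}. Contracting a coloured graph against
holonomies along its edges is the usual evaluation of a spin network
\cite{Bae}.

The reduction of graphs to a standard form in step 2 and the use of a loop
around the puncture in step 3 come from \cite{Ki}, see also
\cite[Sec.\,4]{Ru}. Of the former we need only that the standard graphs span,
and we include the argument.

String-nets on framed surfaces, where the rotation of the framing is matched by
powers of the double dual, are developed in \cite{KST} and extended in
\cite{HSS}. Our winding number factors reflect the same principle, though no
results from these papers are used.

\medskip

Section~\ref{sec:stringnet} recalls the definition of the string-net space.
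Step 1 is carried out in Section~\ref{sec:forms}, and steps 2 and 3 in
Section~\ref{sec:compute}.

\medskip

\noindent
{\bf Convention:} Surfaces are smooth, connected and oriented, and embeddings
and diffeomorphisms of surfaces preserve the orientation. Graphs have smooth
edges, which leave each vertex in pairwise distinct directions. We fix $r\ge1$
and a primitive $r$'th root of unity $\zeta \in \Cb$.

\section{String-nets for $\Zb_r$-graded vector spaces}\label{sec:stringnet}

We use the conventions of \cite[Sec.\,3\,\&\,5]{Ru}. The objects of $\Cc_r$ are
finite-dimensional $\Zb_r$-graded complex vector spaces, with the usual tensor
product and associator. We write $\Cb_u$ for $\Cb$ placed in grade $u$, and
$X^\vee$ for the graded dual of $X$. A morphism $\Cb_0 \to X$ is the same as a
vector of grade zero in $X$.

Let $K = K_X$ be the automorphism of $X$ which acts by $\zeta^{-u}$ in grade
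$u$. It satisfies
\begin{equation}\label{eq:K}
  K^r = \mathrm{id} \ , \qquad
  K_{X \otimes Y} = K_X \otimes K_Y \ , \qquad
  K_{X^\vee}(\alpha) = \alpha \circ K_X^{-1} \ .
\end{equation}
We read string diagrams upwards. The pivotal structure of $\Cc_r$ is specified
by the following values of caps and cups, where $x \in X$, $\alpha \in X^\vee$,
and $\{x_i\}$, $\{x_i^*\}$ are dual bases:
\begin{equation}\label{eq:cupcap}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
 & \text{running from right to left} & \text{running from left to right}
 \\ \hline
 \text{cap} & \alpha \otimes x \mapsto \alpha(x)
            & x \otimes \alpha \mapsto \alpha(K^{-1}x) \\
 \text{cup} & \sum_i x_i \otimes x_i^*
            & \sum_i x_i^* \otimes K x_i
\end{array}
\end{equation}
Thus a circle coloured by $\Cb_u$ has value $\zeta^u$ if it runs clockwise and
$\zeta^{-u}$ if it runs anti-clockwise.

\medskip

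A {\em coloured graph} $\Gamma$ on a surface is a finite embedded graph with
oriented edges, where circles without a vertex are allowed as edges, together
with the following data.
\begin{itemize}
\item Each edge $e$ carries an object $V_e \in \Cc_r$.
\item At each interior vertex $v$ the half-edges are numbered in clockwise
order. We record the starting point by a tangent direction $t_v$ lying strictly
between the last and the first half-edge.
\item Each interior vertex $v$ carries a vector
$\varphi_v \in X_1 \otimes \cdots \otimes X_N$ of grade zero. Here $X_k = V_e$
if the $k$'th half-edge is the beginning of $e$, and $X_k = V_e^\vee$ if it is
the end of $e$.
\end{itemize}
A {\em deformation} of $\Gamma$ is an isotopy through coloured graphs, constant
near the boundary of the surface, in which the tangent directions of the edges
and the $t_v$ vary continuously.

Let $\Gamma$ be a coloured graph in the square $Q = [0,1]^2$ which meets
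$\partial Q$ only in ends of edges, transversally and on the top side. Deform
it so that each $t_v$ points straight down, all half-edges leave the interior
vertices into the upper half plane, and horizontal tangents occur only at
finitely many caps and cups. Reading the vertices as coupons gives a string
diagram in $\Cc_r$. Its value $\langle \Gamma \rangle$ is a vector of grade
zero in the tensor product of the objects on the top side. By the isotopy
invariance of the graphical calculus of a pivotal category
\cite[Ch.\,2]{TV}, it does not depend on the deformation.

Now let $\Sigma$ be a surface without boundary. A formal linear combination
$\sum_i \lambda_i \Gamma_i$ of coloured graphs on $\Sigma$ is a {\em null
graph} if, for some embedding $f : Q \to \Sigma$, the $\Gamma_i$ agree outside
$f(Q)$, have no vertices on $f(\partial Q)$, and pull back to graphs in $Q$ as
above with
\begin{equation}\label{eq:null}
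  \sum_i \lambda_i \, \langle f^{-1}(\Gamma_i) \rangle = 0 \ .
\end{equation}
The {\em string-net space} $\SN(\Sigma) = \SN(\Sigma,\Cc_r)$ is the vector
space freely spanned by the coloured graphs, modulo the span of the null
graphs. In other words, the class $[\Gamma]$ is unchanged if the part of
$\Gamma$ in a disc is replaced by a linear combination of diagrams with the
same value. In particular it is unchanged by deformations, as these can be
carried out one disc at a time. The action $[\Gamma] \mapsto [\phi(\Gamma)]$ of
a diffeomorphism $\phi$ of $\Sigma_g$ therefore depends only on its mapping
class.

\section{Linear forms from $r$-spin structures}\label{sec:forms}

Let $U\Sigma$ be the circle bundle of tangent directions of $\Sigma$, that is,
of non-zero tangent vectors up to positive multiples. Let $z \in H_1(U\Sigma)$
be the class of a fibre, oriented anti-clockwise.

An $r$-spin structure is a lift of the oriented frame bundle along the
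connected $r$-fold cover of $GL_2^+(\Rb)$. Equivalently, it is a principal
$\Zb_r$-bundle over the frame bundle which restricts to this cover on each
fibre. Principal $\Zb_r$-bundles are classified by $H^1(-,\Zb_r)$. Sending a
frame to the direction of its first vector is a homotopy equivalence to
$U\Sigma$ which commutes with diffeomorphisms. This gives the standard
identification (see e.g.\ \cite{Si,GG})
\begin{equation}\label{eq:rspin}
  \R^r(\Sigma) = \big\{ \, \xi \in H^1(U\Sigma,\Zb_r) \,\big|\,
  \xi(z) = 1 \, \big\} \ ,
\end{equation}
which is compatible with push-forward.

We will represent $\xi$ by a singular 1-cocycle $c$. Thus $c$ assigns an
element of $\Zb_r$ to each path in $U\Sigma$, is additive under concatenation,
and is invariant under homotopies fixing the end points. The other
representatives of $\xi$ are obtained by adding a coboundary
$\gamma \mapsto h(\gamma(1)) - h(\gamma(0))$, for an arbitrary function
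$h : U\Sigma \to \Zb_r$.

\medskip

Let $\Gamma$ be a coloured graph and $e$ an edge from $v$ to $v'$. The
{\em lift} $\tilde e$ is the following path in $U\Sigma$ from $t_v$ to
$t_{v'}$:
\begin{itemize}
\item at $v$, turn clockwise by less than a full turn from $t_v$ to the initial
direction of $e$;
\item follow the tangent direction along $e$;
\item at $v'$, turn to $t_{v'}$ without passing through $-t_{v'}$.
\end{itemize}
The last part makes sense: the final direction of $e$ is not $-t_{v'}$, since
no half-edge leaves $v'$ in the direction $t_{v'}$. At an end point on the
boundary, and for a circle without vertices, the turns are omitted. Note that
$\tilde e$ varies continuously under deformations. We think of $c(\tilde e)$ as
the winding number of $e$.

Define $T_c(\Gamma)$ to be the following contraction of tensors in ordinary
vector spaces. Place $\varphi_v$ on each interior vertex $v$, place
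\begin{equation}
  K^{c(\tilde e)} ~\in~ \mathrm{End}(V_e) = V_e^\vee \otimes V_e
\end{equation}
on each edge $e$, with $V_e^\vee$ at its beginning and $V_e$ at its end, and
pair the two mutually dual factors at each half-edge of an interior vertex. A
circle without vertices contributes the factor $\tr K^{c(\tilde e)}$. If
$\Sigma$ has no boundary, $T_c(\Gamma)$ is a number. For a graph in $Q$ it lies
in the same space as $\langle\Gamma\rangle$.

\begin{lemma}\label{lem:gauge}
$T_c(\Gamma)$ is invariant under deformations of $\Gamma$, and in particular
independent of the choice of the $t_v$. If $\Sigma$ has no boundary, it depends
on $c$ only through its cohomology class.
\end{lemma}

\begin{proof}
Both a deformation and the addition of a coboundary change $c(\tilde e)$ by
$m(v') - m(v)$, where $e$ runs from $v$ to $v'$ and $m$ is a function on the
vertices. In the first case $m(v)$ is the value of $c$ on the path traced out
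by $t_v$, and $m = 0$ at boundary points. In the second case $m(v) = h(t_v)$.
For circles without vertices nothing changes. By \eqref{eq:K}, the effect on
$T_c(\Gamma)$ is that of replacing each $\varphi_v$ by $K^{-m(v)}\varphi_v$.
This vector equals $\varphi_v$, which has grade zero.
\end{proof}

On $UQ = Q \times S^1$, let $\kappa$ be the cocycle which counts with signs how
often a path turns anti-clockwise through the direction $(1,0)$. Explicitly, if
$\theta : [0,1] \to \Rb$ is a continuous choice of the angle along $\gamma$,
measured from $(1,0)$, then
\begin{equation}
  \kappa(\gamma) = \lfloor \theta(1)/2\pi \rfloor
                 - \lfloor \theta(0)/2\pi \rfloor \mod r \ .
\end{equation}

\begin{lemma}\label{lem:square}
For a coloured graph $\Gamma$ in $Q$ we have
$T_\kappa(\Gamma) = \langle \Gamma \rangle$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:gauge} we may assume that $\Gamma$ is in the position used to
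define $\langle\Gamma\rangle$. The first turn of a lift $\tilde e$ then runs
from $(0,-1)$ via $(-1,0)$ into the open upper half plane, and the last turn
stays in the open lower half plane. So $\tilde e$ meets the direction $(1,0)$
only at the cups and caps of $e$ which run from left to right. Such a cup
contributes $+1$ to $\kappa(\tilde e)$, and such a cap contributes $-1$.

By \eqref{eq:cupcap}, all cups and caps in $\Cc_r$ are those of ordinary vector
spaces, except that these same cups insert $K$ and these same caps insert
$K^{-1}$. Their composition along $e$ is therefore $K^{\kappa(\tilde e)}$.
\end{proof}

\begin{proposition}\label{prop:forms}
Let $\Sigma$ be a surface without boundary and let $c$ represent
$\xi \in \R^r(\Sigma)$. Then
\begin{equation}
  w_\xi : \SN(\Sigma) \longrightarrow \Cb \ , \qquad
  [\Gamma] \longmapsto T_c(\Gamma)
\end{equation}
is a well-defined linear form which depends only on $\xi$. For each
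diffeomorphism $\phi$ of $\Sigma$,
\begin{equation}\label{eq:natural}
  w_{\phi_*\xi}([\phi(\Gamma)]) = w_\xi([\Gamma]) \ .
\end{equation}
\end{proposition}

\begin{proof}
Independence of $c$ was shown in Lemma~\ref{lem:gauge}. Let
$\sum_i \lambda_i\Gamma_i$ be a null graph with embedding $f : Q \to \Sigma$,
and use $f$ to regard $UQ$ as a subset of $U\Sigma$. Since $z$ generates
$H_1(UQ)$ and $c(z) = 1 = \kappa(z)$, on $UQ$ the cocycles $c$ and $\kappa$
differ by the coboundary of a function. Extending this function by zero, we can
change the representative $c$ so that $c = \kappa$ on $UQ$.

Now cut the edges of $\Gamma_i$ along $f(\partial Q)$. As $c$ is additive,
$K^{c(\tilde e)}$ is the composition of the corresponding maps for the pieces
of $e$. Contracting the tensors inside $f(Q)$ first, and using
Lemma~\ref{lem:square}, we get
\begin{equation}
  T_c(\Gamma_i) = L\big( T_\kappa(f^{-1}(\Gamma_i)) \big)
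                = L\big( \langle f^{-1}(\Gamma_i) \rangle \big) \ .
\end{equation}
Here $L$ is the linear form given by the tensors outside $f(Q)$, which are the
same for all $i$. Hence $\sum_i \lambda_i T_c(\Gamma_i) = 0$ by
\eqref{eq:null}.

Finally, the definition of $\tilde e$ involves only the smooth structure and
the orientation. So $\phi$ maps the lift of $e$ to the lift of $\phi(e)$, which
gives \eqref{eq:natural}.
\end{proof}

\section{Computing string-net spaces}\label{sec:compute}

It remains to see that the $w_\xi$ are a basis of the dual of the string-net
space. We fix a point $p \in \Sigma_g$ and show this first for
$S = \Sigma_g - \{p\}$.

\subsubsection*{String-net space of a punctured surface}

\begin{proposition}\label{prop:punctured}
$\{ w_\eta \}_{\eta \in \R^r(S)}$ is a basis of $\SN(S)^*$, and it has $r^{2g}$
elements.
\end{proposition}

\begin{proof}
Present $\Sigma_g$ as a $4g$-gon with its sides glued in pairs and all corners
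mapped to $p$. The sides give disjoint open arcs $a_1,\dots,a_{2g}$ in $S$. Let
$R$ be the dual graph: it has one vertex, at the centre of the polygon, and
oriented edges $e_1,\dots,e_{2g}$, where $e_j$ crosses $a_j$ once and misses
the other arcs. (For $g=0$ there are no arcs, $S$ plays the role of the
interior of the polygon, and $R$ is a point.)

For $u \in \Zb_r^{2g}$, colour $e_j$ by $\Cb_{u_j}$. The tensor product at the
vertex has one factor $\Cb_{u_j}$ and one factor $\Cb_{u_j}^\vee$ for each $j$,
so it is one-dimensional and of grade zero. Colour the vertex by the tensor
product of the vectors $1 \in \Cb_{u_j}$ and their duals, and call the
resulting coloured graph $R_u$.

We claim that the $[R_u]$ span $\SN(S)$. Deform a given graph $\Gamma$ so that
it is transversal to the arcs and has no vertices on them. For each $j$, take a
thin rectangle along a compact piece of $a_j$ which contains all points of
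$(\Gamma \cup e_j) \cap a_j$ in its interior. In this rectangle $\Gamma$
consists of parallel strands. They represent the identity of some object $X$,
with $X = \Cb_0$ if there are none. A homogeneous basis of $X$ expresses
$\mathrm{id}_X$ as a sum of maps of the form $X \to \Cb_k \to X$. Inserting
these sums writes $[\Gamma]$ as a sum of classes of graphs which cross each
$a_j$ just once, along $e_j$ and with some colour $\Cb_{u_j}$. Such a graph
agrees with $R_u$ outside a large disc in the interior of the polygon. Its
value in that disc lies in the one-dimensional space spanned by the vertex
colour of $R_u$. Its class is thus a multiple of $[R_u]$, proving the claim.

Since $S$ deformation retracts onto the graph $R$, the oriented circle bundle
$US$ is trivial, and $z,\tilde e_1,\dots,\tilde e_{2g}$ is a basis of
$H_1(US)$. By \eqref{eq:rspin}, the map
$\eta \mapsto (\eta(\tilde e_j))_j$ is then a bijection
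$\R^r(S) \to \Zb_r^{2g}$. By definition of $w_\eta$,
\begin{equation}
  w_\eta([R_u]) = \zeta^{\,-\sum_j u_j \, \eta(\tilde e_j)} \ .
\end{equation}
As $\zeta$ is primitive, this matrix is the character table of $\Zb_r^{2g}$,
and so it is invertible. Hence the spanning set $\{[R_u]\}$ is a basis of
$\SN(S)$, and the $w_\eta$ are a basis of the dual space.
\end{proof}

\subsubsection*{String-net space of a closed surface}

Let $D$ be an open coordinate disc centred at $p$, and let $\ell \subset D$ be
an anti-clockwise circle centred at $p$. The class of its lift $\tilde\ell$ in
$H_1(US)$ does not depend on the radius.

\begin{lemma}\label{lem:extend}
Restriction to $S$ is a bijection from $\R^r(\Sigma_g)$ to
$\{\, \eta \in \R^r(S) \,|\, \eta(\tilde\ell) = 1 \,\}$.
\end{lemma}

\begin{proof}
The Mayer--Vietoris sequence for $U\Sigma_g = US \cup UD$, with coefficients in
$\Zb_r$, gives the exact sequence
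\begin{equation}
  0 \longrightarrow H^1(U\Sigma_g) \longrightarrow H^1(US) \oplus H^1(UD)
  \longrightarrow H^1\big(U(D-\{p\})\big) \ .
\end{equation}
The group $H_1(U(D-\{p\}))$ has the basis $z,\tilde\ell$. Both elements map to
the generator $z$ of $H_1(UD) \cong \Zb$, because the tangent of a circle turns
once. So $\eta$ extends to $U\Sigma_g$ iff $\eta(\tilde\ell) = \eta(z)$, and
the extension is then unique.
\end{proof}

We can now prove Theorem~\ref{thm:intro}, with an explicit isomorphism.

\begin{theorem}\label{thm:main}
The linear map
\begin{equation}
  W : \SN(\Sigma_g,\Cc_r) \longrightarrow
  \mathrm{span}_{\Cb}\,\R^r(\Sigma_g) \ , \qquad
  x \longmapsto \sum_{\xi \in \R^r(\Sigma_g)} w_\xi(x) \cdot \xi
\end{equation}
is an isomorphism of $\MCG(\Sigma_g)$-representations.
\end{theorem}

\begin{proof}
By \eqref{eq:natural}, $W$ is an intertwiner. We need to show that the $w_\xi$
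are a basis of $\SN(\Sigma_g)^*$.

The inclusion of $S$ induces a linear map $\pi : \SN(S) \to \SN(\Sigma_g)$. It
is surjective, since any graph can be moved off $p$. Thus composition with
$\pi$ embeds $\SN(\Sigma_g)^*$ into $\SN(S)^*$, and by construction
$w_\xi \circ \pi = w_{\xi|_S}$. By Lemma~\ref{lem:extend} and
Proposition~\ref{prop:punctured}, the $w_\xi$ are linearly independent.

Now let $\omega \in \SN(\Sigma_g)^*$ and expand
$\omega \circ \pi = \sum_{\eta \in \R^r(S)} \lambda_\eta w_\eta$. Given a
coloured graph $\Gamma$ in $S$, choose $\ell$ so small that the closed disc it
bounds in $D$ misses $\Gamma$, and colour $\ell$ by $\Cb_1$. On $\Sigma_g$ this
circle can be evaluated in a disc, so that
$\pi([\Gamma \sqcup \ell]) = \zeta^{-1}\pi([\Gamma])$. On $S$, the definition
of $w_\eta$ gives
$w_\eta([\Gamma \sqcup \ell]) = \zeta^{-\eta(\tilde\ell)} w_\eta([\Gamma])$.
Together these show that
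\begin{equation}
  \sum_{\eta \in \R^r(S)} \lambda_\eta \,
  \big( \zeta^{-\eta(\tilde\ell)} - \zeta^{-1} \big) \, w_\eta([\Gamma]) = 0
  \qquad \text{for all } \Gamma \ .
\end{equation}
The $w_\eta$ are linearly independent and $\zeta$ is primitive, so
$\lambda_\eta = 0$ unless $\eta(\tilde\ell) = 1$. By Lemma~\ref{lem:extend},
$\omega$ is a linear combination of the $w_\xi$. This includes the case that
$\R^r(\Sigma_g)$ is empty, where it says that $\omega = 0$.
\end{proof}

As a by-product we recover the dimension formula \cite[Prop.\,1.3]{Ru}.

\begin{corollary}\label{cor:dim}
$\SN(\Sigma_g,\Cc_r)$ has dimension $r^{2g}$ if $r$ divides $2-2g$, and is zero
otherwise.
\end{corollary}

\begin{proof}
Trivialise $US$ by a nowhere vanishing vector field on $S$. By the
Poincar\'e--Hopf theorem its index at $p$ is $2-2g$, so the tangent of $\ell$
turns $1-(2-2g)$ times relative to it. Since $\ell$ is null-homologous in $S$,
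we get $\tilde\ell = (2g-1)\,z$ in $H_1(US)$. The condition in
Lemma~\ref{lem:extend} therefore holds for all $r^{2g}$ elements of $\R^r(S)$
if $r$ divides $2-2g$, and for none otherwise.
\end{proof}

\end{document}
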